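# Entanglement critical length and the non-Marchenko–Pastur tail of spin-chain eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the half-chain entanglement spectrum of the random-field Heisenberg chain of length $L$. For every disorder strength $h$, every realization and every mid-spectrum eigenstate, we prove that the distribution of entanglement energies stays at a non-vanishing Wasserstein distance from the Marchenko–Pastur law. The same holds for any reference law with a power-law edge at small eigenvalues. The tail of the distribution decays more slowly than any exponential between the scales $\ln L$ and $L^2$. The bound on the distance extends to nearest-neighbour chains with a skewed density of states. We then prove that the tricritical point defining the entanglement critical length $L_s(h)$ must appear whenever the rescaled spectrum has a non-trivial limit, and we bound $L_s(h)$ in terms of the entropy deficit. No random-matrix or thermalization ansatz is used.

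## 1. Introduction.

Isolated quantum systems with disorder can either thermalize or display many-body localization (MBL) [1]. Much of what is known about the boundary between the two regimes comes from the diagonalization of short chains, whose extrapolation to large sizes has proved delicate [2]. Exact statements on highly excited eigenstates are scarce, particularly on the thermalizing side.

There the usual benchmark for entanglement is a random state. For an equal bipartition, its entanglement spectrum follows the Marchenko–Pastur (MP) law, and its entropy is $1/2$ below the maximum [3]. Numerical spectra of eigenstates resemble this law, but with visible differences [4].

Pietracaprina, Parisi, Mariano, Pascazio and Scardicchio [5] examined these differences in the random-field Heisenberg chain for $L\le18$. They found that the logarithmic derivative $\beta$ of the eigenvalue density ceases to be monotonic at a size $L_s(h)$, which grows on approaching the MBL regime. They extrapolated the minimum of $\beta$ to $-0.8$ at $h=1$ and left this value unexplained. They also gave numerical evidence that the limiting distribution differs from MP.

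Later work has concentrated on the entropy. Random states constrained by the conserved quantities predict corrections of order one [6–9], and in particular a deficit $\ln2$ when both energy and magnetization are conserved [9]. Ref. [10] relates the deviations to the small weight that mid-spectrum states give to the configurations dominating the spectral edges. The strongest rigorous result we know is due to Huang [11]: averaged over a sufficiently wide energy window, the entropy is below its maximum by a constant. For an equal bipartition this does not distinguish eigenstates from random states, and that case is left open there.

Here we prove such a distinction at the equal bipartition, for the spectrum of each individual eigenstate (Theorems 1–3). The spectra are also distinguished from those of the constrained random states. We then show that the loss of monotonicity found in [5] is unavoidable, and that $\beta$ falls to $-1+O(1/L)$ or below throughout the ergodic regime (Theorem 4).

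## 2. Model and definitions.

As in [5], we take a ring of $L=2n\ge8$ spins $1/2$ with
$$H=-\sum_{i=1}^L\vec s_i\cdot\vec s_{i+1}-\sum_{i=1}^Lh_is_i^z,\qquad |h_i|\le h, \tag{1}$$
in the sector $S^z=0$. We write $u=1+h$ and $N=2^n$. The fields may be random, but our estimates hold for each choice of them.

Let $\psi$ be a normalized eigenstate of energy $E$. We call it *central* if $|E|\le u\sqrt L$.

The state selected in [5], which is the one closest to the mean energy $L/[4(L-1)]$, is always central. Indeed, its distance from the mean is at most the standard deviation of $H$ in the sector. Each exchange term has variance at most $1/4$, and two disjoint ones have covariance at most $3/[16(L-1)(L-3)]$. The sums over even and over odd bonds therefore have standard deviation at most $0.37\sqrt L$ each. The field term has variance at most $h^2L^2/[4(L-1)]$. Adding these contributions gives $|E|\le u\sqrt L$.

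We cut the ring into two arcs $A$ and $B$ of $n$ sites. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $N\rho_A$, where $\rho_A=\mathrm{Tr}_B|\psi\rangle\langle\psi|$, so that their mean is $1$. The entanglement energies and their tail distribution are
$$\varepsilon_i=-\ln\lambda_i\in(-\infty,+\infty],\qquad F(t)=\frac1N\#\{i:\varepsilon_i\ge t\}.$$
All our lower bounds on $F$ and on its integrals survive averaging over eigenstates and disorder.

For the MP density $\frac1{2\pi}\sqrt{(4-\lambda)/\lambda}$ one has $F_{\rm MP}(t)\le\frac2\pi e^{-t/2}$. More generally, we say that a reference law has a *power-law edge* if, for some $C_*,\gamma>0$,
$$F_*(t)\le C_*e^{-\gamma t}\qquad(t\ge0). \tag{2}$$
This class contains every mixture of MP laws rescaled by factors $r$ with $\langle r^{-1/2}\rangle<\infty$. The limiting spectra of the constrained ensembles of [8, 9] are of this type: with $k$ charges, $r=2^{k/2}e^{-|z|^2/2}$, where $z$ is a standard Gaussian vector in $\mathbb R^k$.

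We compare two laws of $\varepsilon$ through the Wasserstein distance $\int|F-F_*|\,dt$. Convergence in this distance means weak convergence together with convergence of $\langle|\varepsilon|\rangle$. The scales that will emerge are listed in Table 1.

**Table 1.** Scales of the entanglement energy.

| Scale | Meaning |
|---|---|
| $\ln L$ | beyond it, the tail is much heavier than that of MP |
| $\sqrt{L\ln L}$ | up to it, a non-vanishing distance from MP has accumulated |
| $L^2$ | exponentially many levels lie at least this high |

## 3. Entanglement spectrum and the energies of the two halves.

This section applies to any ring Hamiltonian $H=\sum_i\Phi_i$ with traceless nearest-neighbour terms of norm at most $u$. We split
$$H=H_0+V,\qquad H_0=H_A+H_B,$$
where $V$ consists of the two terms crossing the cuts. For (1) we attach each field to a bond inside its own half, so that $\|\Phi_i\|\le3/4+h$.

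Let $a_i$ be the eigenvalues of $H_A$ and $b_j$ those of $E-H_B$. In the product eigenbasis $H_0-E$ equals $a_i-b_j$. The matrix $M_{ij}=\sqrt N\langle i,j|\psi\rangle$ satisfies $MM^\dagger=N\rho_A$.

The main idea is the following. Since $V$ is bounded, $M$ is concentrated on entries with $a_i\approx b_j$. A determinant, however, pairs every row with a different column. If the $a_i$ and the $b_j$ of a square block have different averages, every pairing must use entries far from resonance, and the determinant is small.

That unequal numbers of resonant rows and columns reduce the rank is familiar from random-superposition models away from the band centre [7, 12]. We shall see that a mismatch survives at the centre, and that it can be exploited without any ansatz.

Exponential concentration of $M$ is known from [13]. We need an arbitrarily large decay rate, which is available in one dimension. The following is a version of Araki's estimate [14], proved here for completeness.

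**Lemma 1.** *For $\ell\ge3$ and $\tau=\ln\ell/(16u)$, every eigenstate satisfies*
$$\sum_{i,j}|M_{ij}|^2e^{2\tau|a_i-b_j|}\le Ne^{\ell}. \tag{3}$$

*Proof.* Let $W_r$ be the sum of the bond terms at distance $r$ from the nearest cut, with $W_0=V$. Then $\|W_r\|\le4u$, and $[W_r,W_{r'}]=0$ for $|r-r'|\ge2$. Put $\Lambda=8u$ and $K_r=W_1+\dots+W_r$, with $K_0=0$, and define
$$G_r(t)=e^{tK_r}e^{-t(K_r+V)},\qquad G_{-1}=1,\qquad D_r=G_r-G_{r-1}.$$
We have $\dot G_r=\mathcal L_rG_r$, where the map $\mathcal L_rY=K_rY-Y(K_r+V)$ has norm at most $\Lambda(r+1)$. Since $W_r$ commutes with $G_{r-2}$,
$$\dot D_r=\mathcal L_rD_r+[W_r,D_{r-1}],\qquad D_r(0)=0\qquad(r\ge1).$$
Starting from $\|D_0(t)\|\le\Lambda te^{\Lambda t}$, Duhamel's formula gives by induction
$$\|D_r(t)\|\le\Lambda\int_0^te^{\Lambda(r+1)(t-t')}\|D_{r-1}(t')\|\,dt'\le\frac{(\Lambda te^{\Lambda t})^{r+1}}{(r+1)!}.$$
Summing over $r$, we find
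$$\|e^{\tau(H_0-E)}\psi\|^2\le\|e^{\tau H_0}e^{-\tau H}\|^2\le\exp(2\Lambda\tau e^{\Lambda\tau})=e^{\sqrt\ell\ln\ell}.$$
The same bound holds for $-H$. Adding the two and using $2e^{\sqrt\ell\ln\ell}\le e^\ell$ gives (3). ∎

The next lemma converts an energy mismatch into a bound on the tail.

**Lemma 2.** *Take $\ell,\tau$ as above. Let $\alpha_i,\alpha'_j\in[0,R]$ satisfy $\alpha_i-\alpha'_j\le|a_i-b_j|$ whenever $M_{ij}\ne0$. Suppose that $\alpha_i=0$ outside a set $S$ of $pN>0$ rows, and put*
$$\Gamma=\frac1N\Big(\sum_i\alpha_i-\sum_j\alpha'_j\Big).$$
*Then, for every $T\ge\max(\ell,2\tau R)$,*
$$\int_\ell^TF(t)\,dt\ge2\tau\Gamma-p\Big(2\ell+\ln\frac2p\Big). \tag{4}$$

*Proof.* Let $k=pN$ and $\eta=e^{-\tau R}$. Form the $k\times(N+k)$ matrix $Y=[M_S,\ \eta\mathbb 1_k]$, where $M_S$ consists of the rows of $M$ in $S$. Obtain $Z$ from $Y$ by multiplying row $i$ by $e^{\tau\alpha_i}$, and column $j$ of $M_S$ by $e^{-\tau\alpha'_j}$. By (3),
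$$\mathrm{Tr}\,ZZ^\dagger\le Ne^\ell+k\le2Ne^\ell.$$
Since all $\alpha'_j\ge0$, each $k\times k$ minor of $Y$ is, in modulus, at most $e^{-\tau N\Gamma}$ times the corresponding minor of $Z$. The Cauchy–Binet formula and the arithmetic–geometric mean inequality give
$$\det YY^\dagger\le e^{-2\tau N\Gamma}\det ZZ^\dagger\le e^{-2\tau N\Gamma}(2e^\ell/p)^k.$$

Now $YY^\dagger$ is a principal submatrix of $MM^\dagger+\eta^2$. By eigenvalue interlacing, its determinant is at least $\prod(\lambda_i+\eta^2)$, with the product taken over the $k$ smallest $\lambda_i$. For these eigenvalues, therefore,
$$-\sum\ln(\lambda_i+\eta^2)\ge2\tau N\Gamma-k\Big(\ell+\ln\frac2p\Big).$$
Each term on the left is at most $\min(\varepsilon_i,T)\le\ell+(\min(\varepsilon_i,T)-\ell)_+$. Summed over all $N$ levels, these positive parts equal $N\int_\ell^TF$. This proves (4). ∎

## 4. Deviations from Marchenko–Pastur and the scales of the tail.

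We return to the chain (1) and start from the far end of the spectrum. In a random state the largest entanglement energy is of order $L$. In an eigenstate it is much larger.

**Theorem 1.** *Let $E\ge-L/8$ and $k_0=\lfloor L/(48u)\rfloor$. For each $0\le j\le k_0$, at least $\binom nj$ eigenvalues obey*
$$\lambda_i\le N\binom nj^2\,2^{-(k_0-j)^2}. \tag{5}$$
*In particular, for a central eigenstate and $L\ge5000u^2$,*
$$F(D)\ge2^{-n},\qquad D=\frac{L^2}{5000u^2}. \tag{6}$$

With $j=\lfloor k_0/2\rfloor$, Eq. (5) gives exponentially many eigenvalues below $e^{-cL^2}$. The proof is a tunnelling estimate in configuration space, in the spirit of Combes and Thomas [15].

*Proof.* Two configurations have $A$ and $B$ fully and oppositely polarized. Let $\sigma^0$ be one whose field energy is non-positive. Any configuration $\sigma$ with $S^z=0$ differs from $\sigma^0$ on the same number $k(\sigma)$ of sites in $A$ and in $B$; we call these sites flipped.

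The number $w$ of antiparallel bonds of $\sigma$ satisfies $2\le w\le2+4k$. The diagonal element of $H$ satisfies $U(\sigma)\le-L/4+w/2+2hk$. If $k<k_0$, then
$$\tfrac32w+2hk\le6u(k+1)\le L/8,$$
and so $E-U(\sigma)\ge w$. The eigenvalue equation reads
$$(E-U(\sigma))\,\psi(\sigma)=-\tfrac12\sum_{\sigma'}\psi(\sigma'),$$
where the sum runs over the $w$ configurations reached by one exchange. Hence $|\psi(\sigma)|\le\frac12\max_{\sigma'}|\psi(\sigma')|$. Iterating, $|\psi(\sigma)|\le2^{-d}$, where $d$ is the least number of exchanges leading from $\sigma$ to $\{k\ge k_0\}$.

To bound $d$, list in each half the distances of the flipped sites from the nearest cut. They take the values $\frac12,\frac32,\dots$, each at most twice. Delete the $j$ largest entries of each list (all of them, if there are fewer), and let $\mathcal D$ be the sum of what remains.

An exchange inside a half changes one entry by at most $1$. An exchange across a cut adds or removes an entry $\frac12$ in both lists. Either way $\mathcal D$ changes by at most $1$. Moreover $\mathcal D=0$ when $k=j$, while $\mathcal D\ge(k_0-j)^2/2$ when $k\ge k_0$.

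Thus $|\psi(\sigma)|^2\le2^{-(k_0-j)^2}$ for each of the $\binom nj^2$ configurations with $k=j$. Their total weight is the trace of a magnetization block of $\rho_A$ of dimension $\binom nj$. This gives (5).

Finally, if $L\ge5000u^2$, a central state has $E\ge-L/8$, and $k_0\ge L/(50u)$. Taking $j=0$ gives a level with $\varepsilon\ge(k_0^2-n)\ln2\ge D$. ∎

The levels exhibited in Theorem 1 are an exponentially small fraction of the total. Our main estimate shows that the anomaly also has a weight independent of $L$.

**Theorem 2.** *For every central eigenstate of (1) and every $\ell$ with $e^{640u}\le\ell\le L^2/(10^4u^2)$,*
$$\int_\ell^{\ell\sqrt{L\ln L}}F(t)\,dt\ \ge\ \exp\Big(-\frac{320\,u\,\ell}{\ln\ell}\Big). \tag{7}$$

*Proof.* Put $\delta=2\ell/\tau=32u\ell/\ln\ell$. Then $4\le\delta\le\ell/20$, and the right-hand side of (7) is $e^{-10\delta}$.

The allowed range of $\ell$ forces $L\ge5000u^2$ and $2\ell\le D$. If $\delta>n/9$, then $e^{-10\delta}<2^{-n}$, and (7) follows from (6) by integrating over $[\ell,2\ell]$. We therefore assume $\delta\le n/9$.

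*The mismatch.* Choose eigenbases of $H_A$ and $H_B$ with definite magnetization. Then $M$ splits into square blocks labelled by $q=2S_A^z$, of dimension $d_q=\binom n{(n+q)/2}$. In the normalized trace over such a sector of $A$,
$$\langle s_i^z\rangle=\frac q{2n},\qquad\langle\vec s_i\cdot\vec s_{i+1}\rangle=\frac{q^2-n}{4n(n-1)}.$$
The same holds in $B$ with $q\to-q$. With $x=q/\sqrt n$, the mean of the $a_i$ minus the mean of the $b_j$ in the block is exactly
$$\Delta(x)=\frac{1-x^2}2-\frac x{2\sqrt n}\Big(\sum_{i\in A}h_i-\sum_{i\in B}h_i\Big)-E. \tag{8}$$
The curvature of this parabola depends neither on $E$ nor on the fields.

*The number of mismatched rows.* Let $S$ consist of the rows of all blocks with $|\Delta|\ge\delta$. Let $y$ be the least multiple of $2/\sqrt n$ with $y\ge2\sqrt\delta$. Since
$$\Delta(x+y)+\Delta(x-y)-2\Delta(x)=-y^2\le-4\delta,$$
one of the three points $x,x\pm y$ has $|\Delta|\ge\delta$.

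There are at least $\sqrt n/4$ block labels $x$ in $[0,1]$. Because $y>1$, they yield distinct mismatched blocks, whose labels have modulus at most $3\sqrt\delta\le\sqrt n$. The standard entropy bound on binomial coefficients gives $d_q/N\ge e^{-q^2/n}/\sqrt{2n}$. Hence
$$p=\frac{|S|}N\ge\frac{e^{-9\delta}}{4\sqrt2}\ge e^{-10\delta}\ge2e^{-\ell}. \tag{9}$$

*The weights.* Let $\Theta_0=2u\sqrt{n(\ell+\ln n)}$ and $\Theta=\Theta_0+|E|$. Write $[\,\cdot\,]$ for truncation to the interval $[-\Theta,\Theta]$. In each mismatched block set
$$\alpha_i=\Theta+[a_i\,\mathrm{sgn}\,\Delta],\qquad\alpha'_j=\Theta+[b_j\,\mathrm{sgn}\,\Delta],$$
and set both to zero in the other blocks. Lemma 2 applies with $R=2\Theta$. Without the truncation we would have $\Gamma\ge p\delta$.

To estimate the truncation error, let $\mathrm{tr}$ be the normalized trace over a whole half chain. The even terms of $H_A$ are at most $n/2$ traceless operators of norm at most $u$ with disjoint supports, and so are the odd terms. Each obeys $\mathrm{tr}\,e^{2\theta\Phi_i}\le\cosh(2\theta u)\le e^{2\theta^2u^2}$. Convexity of $X\mapsto\mathrm{tr}\,e^X$ then gives $\mathrm{tr}\,e^{\theta H_A}\le e^{n\theta^2u^2}$ for real $\theta$. With $\theta=\Theta_0/(2nu^2)$,
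$$\mathrm{tr}\,(|H_A|-\Theta_0)_+\le\frac2\theta\,e^{n\theta^2u^2-\theta\Theta_0}\le ue^{-\ell}.$$
The same holds for $H_B$. By (9), $\Gamma\ge p\delta-2ue^{-\ell}\ge p(\delta-u)$.

Since $\ln(2/p)\le\ell$, the right-hand side of (4) is at least
$$p\big(4\ell-\tfrac18\ln\ell-3\ell\big)\ge p\ge e^{-10\delta}.$$
Lastly, $2\tau R\le\ln\ell\,\sqrt{L(\ell+\ln L)}\le\ell\sqrt{L\ln L}$, so the upper limit in (7) is admissible. ∎

The bound (7) decays more slowly than any exponential in $\ell$. Given a reference law satisfying (2), we can therefore fix $\ell\ge e^{640u}$, independent of $L$, such that
$$\frac{C_*}\gamma e^{-\gamma\ell}\le c:=\frac12\exp\Big(-\frac{320u\ell}{\ln\ell}\Big).$$
Subtracting the integral of $F_*$ from (7) gives the following.

**Corollary.** *For every $h$ and every law with a power-law edge, MP included, there are $c,\ell>0$ such that every central eigenstate of a sufficiently long chain satisfies*
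$$\int|F-F_*|\,dt\ \ge\ \int_\ell^{T}(F-F_*)\,dt\ \ge\ c,\qquad T=\ell\sqrt{L\ln L}. \tag{10}$$
*The same is true of the disorder-averaged distribution.*

The entanglement spectrum thus converges to no such law in Wasserstein distance, even along a subsequence.

Weak convergence remains possible, but it must be slow. By (10), the distance $\zeta=\sup|F-F_*|$ is at least $c/T$. Also, the interval $[\ell,\ell+c/(2\zeta)]$ contributes at most $c/2$ to the second integral in (10). As $F$ is non-increasing,
$$F\Big(\frac c{2\zeta}\Big)\ge\frac c{2T}.$$
At the fastest allowed rate, $\zeta=L^{-1/2+o(1)}$, a fraction $L^{-1/2-o(1)}$ of the eigenvalues therefore lies below $\exp(-L^{1/2-o(1)})$.

Monotonicity of $F$ also turns (7) into the pointwise bound
$$F(\ell)\ge\frac{\exp(-320u\ell/\ln\ell)}{\ell\sqrt{L\ln L}}.$$
At $\ell=(1+\epsilon)\ln L$, for any fixed $\epsilon>0$, this exceeds the MP value by a power of $L$. At larger $\ell$ it determines the decay exponent exactly:
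$$\frac{\ln F(\ell)}\ell\longrightarrow0\qquad\text{for}\quad\ln L\ll\ell\le\frac{L^2}{10^4u^2}. \tag{11}$$
For MP the limit is $-1/2$. The exponent in (11) is that of a density $P(\lambda)\sim\lambda^{-1}$, rather than $\lambda^{-1/2}$.

Ref. [5] reports similar numerical features when a transverse field breaks the conservation of $S^z$. In that case the skewness of the density of states can supply the parabola (8). For a general chain as in Section 3, put
$$v_A=\frac{\mathrm{tr}\,H_A^2}n,\qquad\mu_A=\frac{\mathrm{tr}\,H_A^3}n,$$
and similarly for $B$.

**Theorem 3.** *Suppose that, for some constant $Q$,*
$$|E|\le Q,\qquad v_A\ge\frac1Q,\qquad|v_A-v_B|\le\frac Q{\sqrt n},\qquad|\mu_A+\mu_B|\ge\frac1Q.$$
*There are $C$ and $\ell_0$, depending only on $u$ and $Q$, such that for $\ell\ge\ell_0$ and $L\ge L_0(\ell,u,Q)$,*
$$\int_\ell^{\ell\sqrt L}F(t)\,dt\ge e^{-C\ell/\ln\ell}.$$
*Consequently (10) holds for these eigenstates, with $T=\ell\sqrt L$.*

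*Proof.* Replacing $H$ by $-H$ if necessary, we take $\mu_A+\mu_B>0$. We use the standard high-temperature result that $\mathrm{tr}\,e^{zH_A}$ has no zeros in a disc $|z|\le z_0(u)$ independent of $n$ (see Theorem 20 of [16]). The real part of its logarithm is at most $nu|z|$. The Borel–Carathéodory and Cauchy inequalities therefore give, in a smaller disc,
$$\ln\mathrm{tr}\,e^{zH_A}=n\big(\tfrac12v_Az^2+\tfrac16\mu_Az^3+O(z^4)\big),$$
with bounded coefficients. The same holds for $B$.

Write $v=v_A$, and let $\chi_a$ and $\chi_b$ be the characteristic functions of the empirical laws of $a_i/\sqrt n$ and $b_j/\sqrt n$. Then
$$\chi_a(t)-\chi_b(t)=\frac{e^{-vt^2/2}}{\sqrt n}\Big[-E\,(it)+\frac{\sqrt n(v_A-v_B)}2(it)^2+\frac{\mu_A+\mu_B}6(it)^3\Big]+O\Big(\frac{t^2+t^6}n\Big).$$
For $|t|\le n^{1/6}$ this follows by expanding the exponentials. For larger $|t|$ it holds because all the other terms are bounded.

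Let $\mathcal N$ be the centred Gaussian density of variance $v$. For a fixed smooth $\phi$ with $\phi'$ compactly supported, Fourier inversion and integration by parts give
$$\frac{\sqrt n}N\Big[\sum_i\phi\Big(\frac{a_i}{\sqrt n}\Big)-\sum_j\phi\Big(\frac{b_j}{\sqrt n}\Big)\Big]=\int\phi'(x)\,\mathcal N(x)\,\tilde\Delta(x)\,dx+O(n^{-1/2}),$$
where
$$\tilde\Delta(x)=-E+\frac{\sqrt n(v_A-v_B)}{2v}\,x+\frac{\mu_A+\mu_B}{6v^2}(x^2-v).$$
By the hypotheses, $\tilde\Delta(x)\ge c_1x^2$ for large $x$. Here and below the constants depend only on $u$ and $Q$.

Fix a large $y$. Let $\phi$ rise from $0$ at $y$ to $1$ at $y+1/y$, with $0\le\phi'\le2y$. In Lemma 2 take
$$\alpha_i=\frac{\sqrt n}{2y}\,\phi\Big(\frac{a_i}{\sqrt n}\Big),\qquad\alpha'_j=\frac{\sqrt n}{2y}\,\phi\Big(\frac{b_j}{\sqrt n}\Big),\qquad S=\{i:a_i>y\sqrt n\}.$$
For large $n$ we get $\Gamma\ge c_2\,y\,\mathcal N(y)$. The expansion of $\chi_a$ also gives $p=\int_y^\infty\mathcal N+o(1)$. Hence $e^{-C_1y^2}\le p\le C_1\mathcal N(y)/y$, and $\Gamma\ge c_3y^2p$.

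Choose $y^2=2\ell/(c_3\tau)$, which is proportional to $\ell/\ln\ell$. For large $\ell$, the right-hand side of (4) is at least $p\,(2\ell-\ln(2/p))\ge p\ge e^{-C\ell/\ln\ell}$. Finally, $2\tau R=\tau\sqrt n/y\le\ell\sqrt L$. ∎

For the Ising chain $\sum_i(\sigma^z_i\sigma^z_{i+1}+h_x\sigma^x_i+h_z\sigma^z_i)$ one has $v_A=v_B$ and $\mu_A=\mu_B\to6h_z^2$. The theorem therefore applies whenever $h_z\ne0$.

For (1) with independent uniform fields and an added transverse field $h_x$, one finds $\mu_A,\mu_B\to3(1-4h_x^2)/32$ in probability, while $\sqrt n(v_A-v_B)$ has mean zero and bounded variance. If $|h_x|\ne1/2$, the conditions on the chain hold with probability arbitrarily close to one for large $Q$ and $L$.

## 5. The tricritical point and the critical length.

Let $P(\lambda)$ now be the distribution for the chain (1), averaged over disorder and over any choice of central eigenstates. Ref. [5] studies
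$$\beta(x)=\frac{d\ln P}{d\ln\lambda},\qquad x=\ln\lambda.$$
This presupposes that $x$ has a density $g(x)=e^xP(e^x)$ which is positive and differentiable inside its interval of support, and we adopt the same convention. Then $(\ln g)'=\beta+1$.

For MP, $\beta$ decreases monotonically from $-1/2$ to $-\infty$. The critical length $L_s(h)$ is the first size at which $\beta$ is no longer monotonically decreasing. The accompanying birth of a minimum and a maximum is the tricritical point of [5].

The mean entropy deficit is $s_L=\ln N-S=\langle\lambda\ln\lambda\rangle$. We also use $m=\langle\sqrt\lambda\rangle\le1$. Jensen's inequality for the probability density $\lambda P(\lambda)$ gives
$$m^2\ge e^{-s_L}. \tag{12}$$

**Theorem 4.** *If $L\ge10^5u^2/m^2$, there are points $x_1<x_2$ with*
$$\beta(x_1)\le-1+\frac{2000u^2}L\ <\ -1+\frac{m^2}{44}\le\beta(x_2). \tag{13}$$
*In particular, $\beta$ is not monotonically decreasing.*

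*Proof.* Put $\omega=\ln(16/m^2)$ and $\Omega=e^{\omega+1}<44/m^2$.

In $m=\int e^{x/2}g\,dx$, the regions $x<-\omega$ and $x>\omega$ each contribute at most $e^{-\omega/2}=m/4$. For the second region we use $\langle\lambda\rangle=1$. If $g<e^{-\omega}$ on all of $[-\omega,\omega]$, that interval would contribute less than $m/2$. So there is $x_*\in[-\omega,\omega]$ with $g(x_*)\ge e^{-\omega}=e/\Omega$.

By (6), the support of $g$ extends below $-D$. The hypothesis on $L$ gives $D\ge20L$ and $2\Omega\le L/1000$. The interval $[x_*-\Omega,x_*]$ thus lies inside the support, and by normalization it contains a point where $g\le1/\Omega$. The mean value theorem now gives $x_2\ge-\omega-\Omega\ge-2\Omega$ with $(\ln g)'(x_2)\ge1/\Omega$. This is the last inequality in (13).

Put $\kappa=2000u^2/L$, and suppose that $(\ln g)'>\kappa$ throughout the support to the left of $x_2$. With $t=D-2\Omega\ge0.99D$, we would have $g(x)\le e^{-\kappa t}g(x+t)$ for all $x\le-D$. Integration would give
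$$F(D)\le e^{-\kappa t}\le e^{-0.39L}<2^{-n},$$
contradicting (6). This yields $x_1$. Finally, $\kappa\le m^2/50$ gives the middle inequality. ∎

If $P$ converges weakly to anything other than a point mass at $\lambda=0$, then $m$ stays bounded away from zero. In that case $L_s(h)$ is finite, and $\beta$ is non-monotonic at all large sizes. Quantitatively, (12) gives
$$L_s(h)\le2+10^5(1+h)^2\exp\Big(\sup_Ls_L(h)\Big). \tag{14}$$
For every $h$ we also obtain
$$s_L>\ln L-2\ln(1+h)-12\qquad\text{for all }L<L_s(h). \tag{15}$$
A divergence of $L_s$ at finite $h$ therefore forces a divergence of the maximal entropy deficit. This is a rigorous, one-sided counterpart of the link between $L_s$ and the maximum of $s_L$ observed in [5].

Equation (13) also bears on the depth of the minimum. Suppose that $s_L$ is bounded and that $\beta$ keeps the shape described in [5], with one local minimum $\beta_1$ followed by one local maximum. Since $\beta(x_1)<\beta(x_2)$, the point $x_1$ lies to the left of the maximum. Hence
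$$\beta_1\le-1+\frac{2000(1+h)^2}L$$
for all large $L$. The extrapolation $\beta_1\to-0.8$ at $h=1$ is thus incompatible with this shape: either the minimum keeps deepening, or $\beta$ develops a deeper descent elsewhere. The value $-1$, which the data of [5] suggested only near the transition, is reached or passed asymptotically wherever the deficit stays bounded.

## 6. Conclusions and perspectives.

We have shown that locality alone gives the half-chain entanglement spectrum of a mid-spectrum eigenstate a tail that the MP law and its charge-constrained versions lack. The tail is heavier than that of MP beyond the scale $\ln L$, and it keeps the distribution at a non-vanishing Wasserstein distance from all these laws. In the Heisenberg chain it reaches the scale $L^2$. Its coexistence with a bulk of eigenvalues of order one forces the tricritical point and gives the bound (14).

Several questions remain open. We have not determined the weak limit of the spectrum, nor the limiting entropy deficit. The tail can carry a vanishing fraction of the levels, so our results are compatible with the value $\ln2$ predicted in [9]. We have also not shown that $L_s(h)$ diverges at a finite disorder strength, which would require a lower bound on $L_s$.

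Our constants are not optimized, and the sizes at which the theorems apply are far beyond exact diagonalization. The mismatch (8), however, is exact at every size. Resolving numerical spectra by $S_A^z$ and comparing them with (8) would test whether the same mechanism already produces the minimum seen in short chains.
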